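\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\reltype}{reltype}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title[Uniform regularity bounds for parameter ideals]
{Uniform regularity bounds for parameter ideals via the Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Linh and Trung which bounds the
Castelnuovo-Mumford regularity of the associated graded rings of all parameter
ideals of a generalized Cohen-Macaulay ring. The proof uses neither Hilbert
functions nor multiplicities. In dimension $d\ge2$ it also replaces the
exponent $(d-1)!$ of their bound by $2^{d-2}$.
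\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a Noetherian standard graded ring and $M$ a graded $R$-module. Write
$H^i(M)$ for the local cohomology of $M$ with support in
$R_+=\bigoplus_{n>0}R_n$. If $M$ is finitely generated, its
Castelnuovo-Mumford regularity is
$$\reg(M):=\sup\{n+i\mid H^i(M)_n\neq0\}.$$
For a parameter ideal $Q$ of a Noetherian local ring $(A,\mm)$, the regularity
of the associated graded ring $G_Q(A)$ controls both the relation type and the
postulation number of $Q$.\smallskip

Suppose that $d=\dim A>0$ and that $A$ is {\it generalized Cohen-Macaulay}
\cite{CST}, which means that
$$I(A):=\sum_{i=0}^{d-1}\binom{d-1}{i}\ell(H^i_\mm(A))$$
is finite. Linh and Trung \cite[Theorem 2.3]{LT} proved that every parameter
ideal $Q$ satisfies
\begin{align*}
\reg(G_Q(A))&\le\max\{I(A)-1,0\}&&\text{if } d=1,\\
\reg(G_Q(A))&\le\max\{(4I(A))^{(d-1)!}-I(A)-1,0\}&&\text{if } d\ge2.
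\end{align*}
Our purpose is to give a simpler proof of this theorem. For $d\ge2$ it yields
the stronger inequality
$$\reg(G_Q(A))\le\max\{(2I(A))^{2^{d-2}}-1,0\}.$$

That the relation type of $Q$ is uniformly bounded had been shown by Lai
\cite{La} for finite residue fields and by Wang \cite{W} in general. Aberbach,
Ghezzi and H\`a \cite{AGH} gave another proof, based on homology multipliers
and a Ramsey type lemma. Later, Brodmann and Linh \cite{BL} showed that the
relation type of parameter ideals is uniformly bounded if and only if the
regularity is.\smallskip

The proof in \cite{LT} follows Rossi, Trung and Valla \cite{RTV}. It compares
the regularity with the geometric regularity, and it bounds the latter by
Mumford's theorem in terms of a Hilbert polynomial and a Hilbert function. To
make the result independent of $Q$, it needs estimates for the Hilbert-Samuel
function, for $I(A/J^n)$ with $J$ generated by a subsystem of parameters, and
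for the lengths of certain colon modules.\smallskip

These steps become unnecessary if one works with the Rees algebra $R=A[Qt]$ and
includes the lengths of the modules $H^1(R)_n$, $n\ge0$, in the induction. The
point is that $H^1(R)_0$ embeds into $H^1_\mm(A)$, which does not depend on
$Q$. Starting from degree zero, one telescoping sum then bounds both these
lengths and the change of the regularity modulo a superficial
element.\smallskip

Several ideas are borrowed. As in \cite{RTV} and \cite{LT}, we first remove
$H^0_\mm(A)$ and then cut by a superficial element. Following $H^1$ along a
hyperplane section goes back to Mumford \cite[Lecture 14]{Mu}. Doing so from a
fixed degree is the method behind the a priori bounds for sheaves of Brodmann,
Matteotti and Minh \cite{BMM}, whose exponents are also powers of two. Bounding
the top degree of a module without gaps by its length is an argument used by
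Caviglia and Sbarra \cite{CS}. No result of these works is assumed in our
proof.

\section{Parameter ideals and local cohomology}

This section collects three elementary facts, of which the first two are well
known. Throughout, $(A,\mm)$ is a Noetherian local ring of dimension $d>0$,
$Q$ is a parameter ideal of $A$, and $L=H^0_\mm(A)$.

\begin{Lemma}\label{invariant}
Let $A$ be generalized Cohen-Macaulay with $d\ge2$, and let $x\in\mm$ be a
non-zerodivisor on $A'=A/L$. Then $A'/(x)$ is generalized Cohen-Macaulay of
dimension $d-1$, and
$$I(A'/(x))\le I(A),\qquad \ell(L)+\ell(H^1_\mm(A'))\le I(A).$$
\end{Lemma}

\begin{proof}
We have $H^0_\mm(A')=0$ and $H^i_\mm(A')\cong H^i_\mm(A)$ for $i>0$. This gives
the second inequality and $I(A')\le I(A)$. The long exact sequence of
multiplication by $x$ shows that
$$\ell(H^i_\mm(A'/(x)))\le\ell(H^i_\mm(A'))+\ell(H^{i+1}_\mm(A'))$$
for $i\le d-2$. Multiplying by $\binom{d-2}{i}$ and summing, we get
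$I(A'/(x))\le I(A')$.
\end{proof}

\begin{Lemma}\label{superficial}
If $\depth A>0$ and $A/\mm$ is infinite, there is a non-zerodivisor
$x\in Q\setminus\mm Q$ such that $Q^n\cap(x)=xQ^{n-1}$ for $n\gg0$.
\end{Lemma}

\begin{proof}
Put $G=G_Q(A)$. By Nakayama's lemma, the associated primes of $A$ and the
associated primes of $G$ not containing $G_+$ determine finitely many proper
subspaces of $Q/\mm Q$. Choose $x$ outside them. Then $x$ is a non-zerodivisor,
and there is an integer $k$ such that its class in $G_1$ acts injectively on
$G_j$ for all $j\ge k$. Thus $y\in Q^k$ and $xy\in Q^n$ imply $y\in Q^{n-1}$.
Finally, $Q^n\cap(x)\subseteq xQ^k$ for $n\gg0$ by the Artin-Rees lemma.
\end{proof}

As $x$ is a minimal generator of $Q$, the image of $Q$ in $A/(x)$ is again a
parameter ideal.\smallskip

If $B$ is $A$ or a quotient ring of $A$, we set
$$R_Q(B):=\bigoplus_{n\ge0}Q^nB\,t^n\subseteq B[t],\qquad
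h_B(n):=\ell\big(H^1(R_Q(B))_n\big).$$
The next lemma is the source of uniformity in $Q$.

\begin{Lemma}\label{zero}
$h_A(0)\le\ell(H^1_\mm(A))$.
\end{Lemma}

\begin{proof}
Put $R=R_Q(A)$ and $Q=(x_1,\dots,x_d)$. The $R$-module $A[t]/R$ is zero in
degree $0$, hence so is its submodule $H^0(A[t]/R)$. Therefore $H^1(R)_0$
embeds into $H^1(A[t])_0$. The degree $0$ part of the \v Cech complex of $A[t]$
on $x_1t,\dots,x_dt$ is the \v Cech complex of $A$ on $x_1,\dots,x_d$. Hence
$H^1(A[t])_0=H^1_\mm(A)$.
\end{proof}

\noindent{\it Remark.} The local cohomology of $A[t]/R$ has been used
systematically by Puthenpurakal \cite{Pu} to study associated graded modules.

\section{Bounds for the regularity of the Rees algebra}

We use the following basic facts, valid over any Noetherian standard graded
ring \cite[Chapter 15]{BS}. A finitely generated graded module $M$ has
$H^i(M)_n=0$ for $n\gg0$, and it is generated in degrees at most $\reg(M)$. If
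$M_n=0$ for $n\gg0$, then $H^0(M)=M$ and $H^i(M)=0$ for $i>0$. A polynomial
ring has regularity $0$.\smallskip

It suffices to bound the regularity of $R=R_Q(A)$, because
\begin{equation}\label{GR}
\reg(G_Q(A))\le\reg(R).
\end{equation}
Indeed, $\reg(R/R_+)=0\le\reg(R)$ gives $\reg(R_+)\le\reg(R)+1$. So
$QR\cong R_+(1)$ has regularity at most $\reg(R)$, and hence so has
$G_Q(A)=R/QR$. (Ooishi \cite{Oo} showed that equality holds in \eqref{GR}.)

\begin{Lemma}\label{gap}
Let $S$ be a Noetherian standard graded ring and $D$ a homogeneous ideal with
$D_n=0$ for $n\gg0$. Let $r\ge0$ be an integer with $\reg(S/D)\le r$. Then\par
{\rm (i)} $H^1(S)\cong H^1(S/D)$,\par
{\rm (ii)} $D$ is generated in degrees at most $r+1$,\par
{\rm (iii)} if $D_n=0$ for some $n>r$, then $\reg(S)<n$.
\end{Lemma}

\begin{proof}
(i) holds because $H^i(D)=0$ for $i>0$. For (ii), present $S$ as a quotient of
a polynomial ring $P$ over $S_0$, and let $K\subseteq P$ be the preimage of
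$D$. The exact sequence $0\to K\to P\to S/D\to0$ gives $\reg(K)\le r+1$. So
$K$, and with it $D$, is generated in degrees at most $r+1$. In (iii) it
follows that $D_j=0$ for all $j\ge n$, whence
$\reg(S)\le\max\{\reg(D),r\}<n$.
\end{proof}

Apply this to $R_Q(A)\to R_Q(A/L)$ with $r=\reg(R_Q(A/L))$. The kernel has
components $L\cap Q^n$, which vanish for $n\gg0$ by the Artin-Rees lemma. By
(ii) we have $L\cap Q^{r+1+\ell(L)}\subseteq Q^{\ell(L)}L=0$. Thus (i) and
(iii) give
\begin{equation}\label{depth}
h_A=h_{A/L},\qquad \reg(R_Q(A))\le\reg(R_Q(A/L))+\ell(L).
\end{equation}

The following lemma is the inductive step.

\begin{Lemma}\label{section}
Let $A$ and $x$ be as in Lemma \ref{superficial}, and put $B=A/(x)$. Assume
that
$$s:=\ell(H^1_\mm(A))+\sum_{n\ge1}h_B(n)$$
is finite. Then $h_A(n)\le s$ for all $n\ge0$, and
$\reg(R_Q(A))\le\reg(R_Q(B))+s$.
\end{Lemma}

\begin{proof}
Put $R=R_Q(A)$ and $S=R/xtR$, and let $D$ be the kernel of the surjection
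$S\to R_Q(B)$. For $n\ge1$ we have $D_n=(Q^n\cap(x))/xQ^{n-1}$, which is zero
for $n\gg0$. So $D\subseteq H^0(S)$ and $H^1(S)\cong H^1(R_Q(B))$. Since $xt$
is a non-zerodivisor, $H^0(R)=0$, and the sequence $0\to R(-1)\to R\to S\to0$
yields exact sequences
$$0\to H^0(S)_n\to H^1(R)_{n-1}\to H^1(R)_n\to H^1(S)_n.$$
Therefore
$$\ell(D_n)+h_A(n)\le h_A(n-1)+h_B(n)\qquad(n\ge1).$$
By Lemma \ref{zero} and induction on $n$, all these lengths are finite and
$$\ell(D_1)+\dots+\ell(D_n)+h_A(n)\le s\qquad(n\ge0).$$
This proves the first assertion. With $r=\reg(R_Q(B))$, it also shows that one
of the $s+1$ modules $D_{r+1},\dots,D_{r+s+1}$ is zero. Hence $\reg(S)\le r+s$
by Lemma \ref{gap}(iii).

Now let $n+i>r+s$. Then $H^{i-1}(S)_{j+1}=0$ for all $j\ge n$, so the maps
$H^i(R)_j\to H^i(R)_{j+1}$ are injective for all $j\ge n$. As $H^i(R)_j=0$ for
$j\gg0$, we get $H^i(R)_n=0$. Thus $\reg(R)\le r+s$.
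\end{proof}

\begin{Theorem}\label{main}
Let $Q$ be a parameter ideal of a generalized Cohen-Macaulay ring $A$ of
dimension $d\ge1$. Then $\reg(G_Q(A))$ and $\reg(R_Q(A))$ are at most
\begin{align*}
&\max\{I(A)-1,0\}&&\text{if } d=1,\\
&\max\{(2I(A))^{2^{d-2}}-1,0\}&&\text{if } d\ge2.
\end{align*}
\end{Theorem}

\begin{proof}
The faithfully flat extension $A\to A[X]_{\mm A[X]}$ changes none of the
numbers involved, so we may assume that the residue field is infinite. Fix an
integer $c\ge1$, and put $b_1=c$ and $b_d=(2c)^{2^{d-2}}$ for $d\ge2$. We show
by induction on $d$ that $I(A)\le c$ implies
\begin{equation}\label{claim}
\reg(R_Q(A))\le b_d-1\quad\text{and}\quad h_A(n)\le b_d-c\ \text{ for all }n\ge0.
\end{equation}

Let $d=1$ and $Q=(x)$. Since $x$ is a non-zerodivisor on $A/L$, the algebra
$R_Q(A/L)$ is a polynomial ring in one variable. It has regularity $0$, so
$h_A(n)=h_{A/L}(n)=0$ for $n\ge0$. Moreover, $L\cap Q^c=x^cL=0$ because
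$\ell(L)\le c$. Lemma \ref{gap}(iii) gives $\reg(R_Q(A))\le c-1$.

Let $d\ge2$ and $b=b_{d-1}$. Choose $x$ for the ring $A'=A/L$ by Lemma
\ref{superficial}, and put
$$B=A'/(x),\qquad s=\ell(H^1_\mm(A'))+\sum_{n\ge1}h_B(n).$$
By Lemma \ref{invariant}, the induction hypothesis applies to $B$. Thus
$h_B(n)\le b-c$ for $n\ge0$, and $\reg(R_Q(B))\le b-1$, so that $h_B(n)=0$ for
$n\ge b$. The second inequality of Lemma \ref{invariant} now gives
$$b+\ell(L)+s\le b+c+(b-1)(b-c)=b^2-(b-2)c\le b_d.$$
For the last step, note that $b=c$ and $b_d=2c$ if $d=2$, while $b\ge2$ and
$b_d=b^2$ if $d>2$. By \eqref{depth} and Lemma \ref{section} for $A'$,
$$\reg(R_Q(A))\le b-1+s+\ell(L)\le b_d-1,\qquad
h_A(n)\le s\le b_d-b\le b_d-c.$$
This proves \eqref{claim}.

If $I(A)\ge1$, take $c=I(A)$. If $I(A)=0$, then $\reg(R_Q(A))=0$: for $d=1$
take $c=1$, and for $d\ge2$ the step above has $\reg(R_Q(B))=0$ by induction,
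so that $\ell(L)=s=0$. In both cases \eqref{GR} completes the proof.
\end{proof}

For $d=1$ this is the bound of Linh and Trung. Their bound for $d\ge2$ follows
at once.

\begin{Corollary}
Let $A$ and $Q$ be as in Theorem \ref{main}, with $d\ge2$. Then
$$\reg(G_Q(A))\le\max\{(4I(A))^{(d-1)!}-I(A)-1,0\}.$$
\end{Corollary}

\begin{proof}
We may assume that $c=I(A)\ge1$. Since $N=(d-1)!\ge2^{d-2}$, we have
$(2c)^{2^{d-2}}+c\le2(2c)^N\le(4c)^N$.
\end{proof}

The relation type $\reltype(Q)$ is the largest degree of a minimal generator of
the ideal defining $R_Q(A)$ in a polynomial ring over $A$. As in the proof of
Lemma \ref{gap}(ii), it is at most $\reg(R_Q(A))+1$. The postulation number
$p(Q)$ is the degree from which the Hilbert function of $G_Q(A)$ agrees with
its Hilbert polynomial. It is at most $\reg(G_Q(A))+1$, because by Serre's
formula their difference in degree $n$ is
$\sum_i(-1)^i\ell(H^i(G_Q(A))_n)$. So the corresponding bounds of \cite{LT}
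improve as well.

\begin{Corollary}
Let $A$ and $Q$ be as in Theorem \ref{main}. Then $\reltype(Q)$ and $p(Q)$ are
at most $\max\{I(A),1\}$ if $d=1$, and at most $\max\{(2I(A))^{2^{d-2}},1\}$ if
$d\ge2$.
\end{Corollary}

We close with an example, not needed above, which shows that the exponent
$2^{d-2}$ cannot be replaced by a function of $d$ of subexponential
growth.\medskip

\noindent{\it Example.} Let $P=k[X_1,\dots,X_d]$ with $k$ a field and $d\ge2$,
and put $\nn=P_+$. Let $J$ be an ideal generated by quadrics and $M=J+\nn^3$.
Consider the idealization $A=P_\nn\ltimes M_\nn$ and its parameter ideal
$Q=\nn A$. We have $H^1_\mm(A)\cong P/M$, and $H^i_\mm(A)=0$ for the other
$i<d$. Hence $I(A)\le(d-1)\binom{d+2}{2}\le d^3$. Since
$$\nn^nM/\nn^{n+1}M=J_{n+2}\oplus(P/J)_{n+3}\qquad(n\ge0),$$
the graded $P$-module $J(2)$ is a direct summand of $G_Q(A)$. So
$\reg(G_Q(A))\ge\reg(J)-2$. By a construction of Koh \cite{Ko}, there is an
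$\varepsilon>0$ such that, for infinitely many $d$, some ideal $J$ generated by
quadrics has $\reg(J)\ge2^{2^{\varepsilon d}}$.

\end{document}
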